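# Finite Presentations of the Minimal Model Extended Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simple current of the minimal model $\mathcal M(p',p)$, of dimension $h=\frac14(p'-2)(p-2)$, generates an extended algebra with one family of relations for each term of its operator product expansion with itself. We show that roughly the first $4h/3$ terms are necessary and sufficient for the singular vectors to vanish. Above this threshold, all the remaining relations follow and every module is completely reducible. Below it, the vacuum Verma module has a Poincaré–Birkhoff–Witt basis and its singular vectors survive. We bound the threshold for every model, and determine it exactly for $p'=3,4$ and for an infinite family with $p$ prime. As an application, the singular terms of the expansion are shown to suffice for all minimal models but seven.

## 1. Introduction

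This article concerns the algebra $\mathfrak A_{p',p}$ that Mathieu and Ridout [1] obtained by adjoining the simple current $\phi$ of a minimal model to the Virasoro algebra. Their main result is that its Verma modules contain no singular vectors. They establish this for the vacuum module, and for the other modules assuming a claim about the vacuum null field. Here we strengthen the result in three ways. Only finitely many terms of the defining expansion are imposed, the conclusion covers arbitrary modules, and the number of terms is shown to be essentially the least possible.

### 1.1. Motivation

The algebra $\mathfrak A_{p',p}$ is the limit of truncations $\mathfrak A^{(\gamma)}_{p',p}$, in which only the first $\gamma$ terms of $\phi(z)\phi(w)$ are prescribed [1, Sec. 4.2]. For the limit, the assumption made in [1] can be removed by quoting the rationality and regularity of the minimal models [2, 3] (see also [4]). That does not tell us which relations remove the singular vectors. The explicit method of [1] takes $\gamma=4h-1$, which reaches far into the regular terms, and the general argument given there does not keep track of $\gamma$.

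Several earlier works bear on this question. For $p'=3$, Feigin, Jimbo and Miwa [5] derived cubic relations and monomial bases from the three-point functions of $\phi$ (see also [6, 7]). They work in the irreducible modules from the outset. For $\mathcal M(4,7)$, the Jacobi identity of Zamolodchikov's spin-$\frac52$ algebra is known to force a null field to vanish [8, 9]. Algebras of the same kind are studied in the quantum Hall literature [10, 11].

In the opposite direction, De Sole and Kac [12] proved that the Jacobi identity yields a Poincaré–Birkhoff–Witt (PBW) basis when exactly the singular terms are prescribed. When the prescribed terms are all zero, one obtains principal subspaces and free vertex algebras [13, 14]. Prescribed initial segments of expansions have also been used recently to construct generic chiral algebras with large gaps [15]. We know of no earlier work locating the transition between the two behaviours for general $\mathcal M(p',p)$.

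### 1.2. Outline

Call $\gamma$ *sufficient* if, on every module of $\mathfrak A^{(\gamma)}_{p',p}$, the null fields of the vacuum and of the simple current vanish and the whole expansion holds. An odd order is equivalent to the next even one, so we let $\gamma_*$ be the least even sufficient order. Define

$$
\gamma_-=2\left\lceil\frac{(p'-2)(p-1)}6\right\rceil+2,\qquad
\gamma_+=2\left\lfloor\frac{(p'-2)(p+1)+3}6\right\rfloor+2 .
$$

These are the least even integers with $3\gamma>4h+p'+3$ and $3\gamma>4h+3p'-3$, respectively. Our central result is

$$
\gamma_-\leqslant\gamma_*\leqslant\gamma_+ . \tag{1.1}
$$

The upper bound excludes a sparse family of *exceptional* models, which for $p'<1000$ are those with $p'=10$, $84$ or $133$. For these we prove the weaker statement that $3\gamma>4h+3p-3$ is sufficient.

Section 2 defines the modules and studies products of three fields. Section 3 proves the upper bound and deduces complete reducibility. Section 4 proves the lower bound by constructing a basis of the vacuum Verma module for $\gamma<\gamma_-$. Section 5 determines when the singular terms suffice.

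We obtain $\gamma_*=\gamma_-$ for $p'\leqslant4$. The same holds for non-exceptional models with $p$ prime and $p'\not\equiv1\pmod 3$, by a computation deferred to Appendix A. We do not determine $\gamma_*$ exactly in general.

### 1.3. Notation and Preliminaries

Let $p>p'>2$ be coprime. All Virasoro modules have $c=1-6(p-p')^2/pp'$. For integers $r,s$ we put

$$
h_{r,s}=\frac{(pr-p's)^2-(p-p')^2}{4pp'},
$$

so that $h=h_{p'-1,1}=h_{1,p-1}$. We also write

$$
n_1=p'-1,\quad n_2=p-1,\quad \Lambda=n_1n_2,\quad z_{ij}=z_i-z_j,\quad \Delta=\prod_{i<j}z_{ij}.
$$

Note that $\Lambda$ is even and that $3\Lambda>4h+3n_2$.

Let $\mathsf V$ be the universal vacuum module, $\mathsf M$ the Verma module generated by $|\phi\rangle$, and $\mathsf L_{r,s}$ the irreducible modules of the Kac table. A module is *smooth* if each vector is annihilated by $L_k$ for all large $k$. We use four known results.

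**(A)** The maximal submodule of $\mathsf V$ is generated by a singular vector $\nu$ of grade $\Lambda$. That of $\mathsf M$ is generated by singular vectors $\chi_1,\chi_2$ of grades $n_1,n_2$ [16].

**(B)** Couple $\phi$ and a primary field of dimension $h_{r,s}$ to a primary field of dimension $\delta$. Replacing $\phi$ by $\chi_1$ multiplies the coupling by a non-zero polynomial in $\delta$ with roots $h_{r+i,s}$, $i=2-p',4-p',\dots,p'-2$. For $\chi_2$, the roots are $h_{r,s+i}$, $i=2-p,4-p,\dots,p-2$ [16].

**(C)** The field $\nu(z)$ vanishes on every $\mathsf L_{r,s}$, and a smooth module on which it vanishes is a direct sum of these. The fusion rule $\mathsf L_{p'-1,1}\times\mathsf L_{r,s}=\mathsf L_{p'-r,s}$ holds [2, 3].

**(D)** The simple current acts on $\mathsf L_{r,s}\oplus\mathsf L_{p'-r,s}$, where $\Phi(z,w)=(z-w)^{2h}\phi(z)\phi(w)$ satisfies

$$
\Phi(z,w)=\Phi(w,z)=\mathcal S\sum_{j\geqslant0}A^{(j)}(w)(z-w)^j. \tag{1.2}
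$$

Here $A^{(j)}\in\mathsf L_{1,1}$ has dimension $j$, $A^{(0)}=1$, and $\mathcal S$ commutes with $T$ and obeys $\mathcal S\phi=(-1)^{4h}\phi\mathcal S$. This is the existence of the extended model [1, Sec. 2]. The underlying convergence and associativity are proved in [17].

For $j<\Lambda$, $A^{(j)}$ lifts uniquely to $\mathsf V$. For $j\geqslant\Lambda$ we fix any lift, and the choice will prove immaterial.

Since $h+n_1=h_{p'-1,-1}=h_{1,p+1}$ and $h+n_2=h_{p'+1,1}=h_{-1,p-1}$, (B) gives the following table.

| Partner of $\phi$ | Roots for $\chi_1$ | Roots for $\chi_2$ |
|---|---|---|
| $\phi$ | $h_{2k-1,1}$, $1\leqslant k<p'$ | $h_{1,2l-1}$, $1\leqslant l<p$ |
| $\chi_1$ | $h_{2k-1,-1}$, $1\leqslant k<p'$ | $h_{1,2l-1}$, $2\leqslant l\leqslant p$ |
| $\chi_2$ | $h_{2k-1,1}$, $2\leqslant k\leqslant p'$ | $h_{-1,2l-1}$, $1\leqslant l<p$ |

*The two lists in each row are disjoint, apart from the common root $0$ in the first row.* Indeed, any other coincidence would require $kp=lp'$, $kp=(l-1)p'$ or $(k-1)p=lp'$, respectively, and coprimality excludes these. We also record

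$$
h_{2k-1,1}=\frac{k(k-1)p}{p'}-k+1,\qquad h_{2k-1,-1}=h_{2k-1,1}+2k-1, \tag{1.3}
$$

$$
3h_{2k-1,1}-4h=(\omega_k-p'+2)\,p+2p'-1-3k,\qquad \omega_k=\frac{3k(k-1)}{p'}. \tag{1.4}
$$

## 2. The Truncated Algebras

### 2.1. Modules

A *module of order $\gamma\geqslant1$* is a smooth Virasoro module $M$, graded by a monodromy charge $\theta\in\frac12\mathbb Z/\mathbb Z$, with two further pieces of data. The first is a primary field $\phi(z):M_\theta\to z^{-\theta}M_{\theta+2h}((z))$ of dimension $h$. The second is an invertible, diagonalisable, charge-preserving operator $\mathcal S$ with the commutation rules in (D). We require

$$
\Phi(z,w)=\Phi(w,z)\equiv\mathcal S\sum_{j<\gamma}A^{(j)}(w)(z-w)^j \pmod{(z-w)^\gamma}. \tag{2.1}
$$

This is the generating function form of the generalised commutation relations that define $\mathfrak A^{(\gamma)}_{p',p}$. We assume no highest weight condition, nor even that $L_0$ is diagonalisable.

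The translation-covariant fields on $M$ that are local with respect to $T$ form a smooth Virasoro module $\mathsf E$ under operator products with $T$ [18]. There are homomorphisms $u\mapsto u(w)$ from $\mathsf V$ and $\mathsf M$ to $\mathsf E$, and we say that $u$ *vanishes* on $M$ if $u(w)=0$. Define $R_j\in\mathsf E$ by

$$
\mathcal S^{-1}\Phi(z,w)=\sum_j\bigl(A^{(j)}(w)+R_j(w)\bigr)(z-w)^j .
$$

Because $\phi$ is primary both on $M$ and in (D), we have

$$
L_0R_j=jR_j,\qquad L_kR_j=\bigl(j-k+(k-1)h\bigr)R_{j-k}\quad(k\geqslant1). \tag{2.2}
$$

This holds for $j<\Lambda$, and for all $j$ if $\nu$ vanishes.

**Lemma 2.1.** *Let $R_\delta$ be the first non-zero $R_j$, and suppose that $\delta<\Lambda$ or that $\nu$ vanishes. Then $\delta$ is even. If $\chi_a$ vanishes, then $\delta$ is a root for $\chi_a$ in the first row of the table.*

*Proof.* The series $\sum R_j(w)(z-w)^j$ is symmetric in $z,w$ to leading order, so $\delta$ is even. By (2.2), $R_\delta$ is primary of dimension $\delta$. Now compute $\chi_a(z)\phi(w)$ from $\Phi$ using the Ward identities. By (D), the $A^{(j)}$ contribute nothing up to and including dimension $\delta$. The term of dimension $\delta$ is therefore $R_\delta$ times the polynomial in (B). ∎

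Until Section 3.3, $\gamma$ is even and $\gamma\leqslant\Lambda$.

### 2.2. Products of Three Fields

Let $u_1,u_2,u_3\in\mathsf M$ have grades $m_1,m_2,m_3$, and consider

$$
\mathcal S^{-1}\prod_{i<j}(x_i-x_j)^{2h}\,u_1(x_1)u_2(x_2)u_3(x_3).
$$

After multiplication by a further integer power of $\prod(x_i-x_j)$, this acts on each vector as a Laurent series in all three variables. Substituting $x_i=w+z_i$ and dividing that power out again defines

$$
[u_1u_2u_3]\in\mathsf E[[z_1,z_2,z_3]][\Delta^{-1}].
$$

It is invariant under permutations of the pairs $(u_i,z_i)$. Its component $[u_1u_2u_3]_g$ of dimension $h+g$ is a homogeneous rational function of degree $4h+g-m_1-m_2-m_3$.

By (2.1), $[\phi\phi\phi]$ is congruent modulo $z_{12}^\gamma$ to the image of the $\mathsf M$-valued series

$$
\Psi=(z_{13}z_{23})^{2h}\,e^{z_3L_{-1}}\sum_{j<\gamma}z_{12}^j\,A^{(j)}(z_{23})|\phi\rangle, \tag{2.3}
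$$

in which the prefactor is expanded in powers of $z_{12}$.

**Lemma 2.2.** *Let each $u_i$ be $\phi$, $\chi_1$ or $\chi_2$.*

1. *Suppose that at least two of the $u_i$ are singular, or that one is singular of grade greater than $g$. Then $[u_1u_2u_3]_g$ is $\prod_{i<j}z_{ij}^{\gamma-m_i-m_j}$ times a homogeneous polynomial of degree*
$$4h+g+m_1+m_2+m_3-3\gamma .$$
2. *Suppose that $[\phi u_2u_3]_j=0$ for all $j<g$. Then $[\phi u_2u_3]_g$ is translation invariant and $[\chi_bu_2u_3]_g=\mathcal D_b[\phi u_2u_3]_g$. Here $\Delta^{-2h}\mathcal D_b\Delta^{2h}$ is obtained from $\chi_b$ by the substitution*
$$
L_{-j}\longmapsto\sum_{i=2,3}\left(\frac{(j-1)(h+m_i)}{z_{i1}^{\,j}}-\frac{1}{z_{i1}^{\,j-1}}\,\partial_i\right). \tag{2.4}
$$

*Proof.* (1) The Ward identities produce $z_{12}^{2h}u_1u_2$ from $\Phi$, and each $L_{-j}$ lowers the order at $z_{12}=0$ by at most $j$. Modulo $z_{12}^{\gamma-m_1-m_2}$, this product is therefore a universal expression in fields of $\mathsf V$ of dimension less than $\gamma$. We call its contribution to $[u_1u_2u_3]$ the *vacuum part*.

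If $u_1$ or $u_2$ is singular, the universal expression is zero in $\mathsf L_{1,1}$ by (D). It is then zero in $\mathsf V$, because $\gamma\leqslant\Lambda$. In any case, the vacuum part takes values in the submodule generated by $u_3$, so its component at $g<m_3$ is zero. The hypotheses thus remove the vacuum part on all three diagonals, and the claim follows by comparing degrees.

(2) Deform the contour defining the action of $L_{-j}$ on the first field. The residues at $z_2$ and $z_3$ give (2.4). The remaining contour applies modes $L_{-i}$, $i\geqslant j$, to components of lower dimension, and these are zero by induction on the number of modes. The case $j=1$ gives translation invariance. ∎

The operator $\mathcal D_b$ lowers the orders at $z_{12}=0$ and $z_{13}=0$ by at most $n_b$, and its indicial polynomials there are those of (B). It does not lower the order at $z_{23}=0$, because the vector fields in (2.4) are tangent to that diagonal.

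## 3. Singular Vectors

### 3.1. An Example

As in [1], the contradiction that removes a singular vector will come from the invertibility of $\Phi(w,w)=\mathcal S$. We exploit this on all three diagonals at once, which is the source of the factor $\frac13$.

Suppose that $\chi_a$ does not vanish on a module of order $\gamma$, where $3\gamma\geqslant4h+2n_a$. Lemma 2.2 gives $[\phi\phi\chi_a]_g=0$ for $g<n_a$. Choose a linear functional $\pi$ on $\mathsf E$ with $\pi(\chi_a)=1$, and put

$$
Q=\pi[\phi\phi\chi_a]_{n_a}.
$$

This function is translation invariant, homogeneous of degree $4h$ and symmetric in $z_1,z_2$. It is non-zero, as it equals $z_{23}^{4h}$ at $z_1=z_2$. Write its order at $z_{13}=0$ as $\delta_1-n_a$, so that $\delta_1$ is an integer and $\delta_1\geqslant\gamma$. Lemma 2.2 also gives

$$
\mathcal D_bQ=\pi[\chi_b\phi\chi_a]_{n_a}=0\qquad\text{if }\ 3\gamma>4h+2n_a+n_b. \tag{3.1}
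$$

Whenever $\mathcal D_bQ=0$, the number $\delta_1$ is a root for $\chi_b$ in row $\chi_a$ of the table.

For example, take $\mathcal M(3,7)$ with $\gamma=4$ and $a=b=1$. Then $3\gamma=12>11=4h+3n_1$. The roots are $1$ and $\frac{20}3$, and neither is an integer exceeding $3$. Hence $\chi_1$ vanishes, in agreement with the mode computation of [1, Sec. 5.1].

### 3.2. The General Case

Call $\mathcal M(p',p)$ *exceptional* if there is a positive integer $k$ such that

$$
3k(k-1)\in\{p'(p'-1),\,p'^2\}\qquad\text{and}\qquad h_{2k-1,1}\in2\mathbb Z .
$$

The first condition is a pair of Pell equations. Their solutions are $p'=3,10,36,133,495,1846,\dots$ and $p'=6,84,1170,\dots$. Below $1000$, the second condition leaves only $10$, $84$ and $133$.

**Theorem 3.1.** *Every even $\gamma$ with $3\gamma>4h+3(p-1)$ is sufficient. If the model is not exceptional, then $\gamma_+$ is sufficient. If in addition $p'\leqslant4$, or $p$ is prime and $p'\not\equiv1\pmod3$, then $\gamma_-$ is sufficient.*

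The proof removes $\chi_1$, then $\chi_2$, and finally $\nu$.

**Proposition 3.2.** *If $3\gamma>4h+3n_2$, then $\chi_1$ and $\chi_2$ vanish on every module of order $\gamma$. Moreover, $\chi_1$ vanishes in each of the following cases:*

1. *$3\gamma>4h+3n_1$.*
2. *$3\gamma=4h+3n_1-1$ and $p'$ is a prime power.*
3. *$3\gamma>4h+n_1+n_2$ and $p$ is a prime power.*
4. *$\gamma=\gamma_-$, $p$ is prime and $p'\not\equiv1\pmod3$.*

*Proof.* If $3\gamma>4h+3n_2$ and $\chi_a$ does not vanish, then (3.1) gives $\mathcal D_1Q=\mathcal D_2Q=0$. This puts $\delta_1$ in two disjoint lists, a contradiction. For the remaining statements, suppose that $\chi_1$ does not vanish and take $a=1$.

(1) Here $\mathcal D_1Q=0$, so $\delta_1=h_{2k-1,-1}$ with $k<p'$. As $\delta_1$ is an integer greater than $1$, (1.3) gives $k\geqslant2$ and $p'\mid k(k-1)$. This is already impossible when $p'$ is a prime power.

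For general $p'$, let $Q_0$ be the vacuum part of $Q$ at $z_{12}=0$, computed with $\Lambda$ terms. The proof of Lemma 2.2 shows that $\mathcal D_bQ_0=O(z_{12}^{\Lambda-n_b})$. Let $\delta_0\geqslant\gamma$ be the smaller of $\Lambda$ and the order of $Q-Q_0$ at $z_{12}=0$. Since $\mathcal D_1Q=0$ and $\Lambda=h_{2p'-1,1}$, we have $\delta_0=h_{2l-1,1}$ for some $2\leqslant l\leqslant p'$ with $p'\mid l(l-1)$. We claim that

$$
\delta_0+2\delta_1>4h+2n_1+n_2. \tag{3.2}
$$

Suppose first that $k\geqslant l$. As $3\delta_0-4h>3p'-3$, the integer $\omega_l-p'+2$ in (1.4) is positive. Together with $\delta_1\geqslant\delta_0+2l-1$, this gives

$$
\delta_0+2\delta_1-4h\geqslant(p+2p'-1-3l)+4l-2=2n_1+n_2+l .
$$

If instead $k<l$, then $e=(l-k)(l+k-1)/p'$ is a positive integer, and

$$
\delta_0-\delta_1=ep-(l+k-1)\geqslant e(p-p')\geqslant n_2-n_1 .
$$

Adding $3\delta_1>4h+3n_1$ again gives (3.2).

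Now $\mathcal D_2Q$ has degree $4h-n_2$. Its orders at $z_{12}=0$, $z_{13}=0$ and $z_{23}=0$ are at least $\delta_0-n_2$, $\delta_1-n_1-n_2$ and $\delta_1-n_1$. By (3.2) their sum exceeds the degree, so $\mathcal D_2Q=0$. Once more $\delta_1$ lies in two disjoint lists.

(2) In this case the polynomial factor of $\mathcal D_1Q=\pi[\chi_1\phi\chi_1]_{n_1}$ is linear. It is translation invariant and symmetric in $z_1,z_3$, so it equals $\kappa(z_1+z_3-2z_2)$.

Set $z_3=0$. Then $\Delta^{-2h}Q$ transforms as a four-point function with the same dimension $h+n_1$ at $0$ and $\infty$. Being homogeneous and symmetric, it is invariant up to a phase under the inversion $z_i\mapsto1/z_i$. Since $\chi_1$ is primary, $\mathcal D_1$ is Möbius covariant, so $\Delta^{-2h}\mathcal D_1Q$ has the same invariance. But inversion moves the zero at $z_1/z_2=2$ to $z_1/z_2=\frac12$. Hence $\kappa=0$, and we conclude as in the first paragraph of (1).

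(3) Lemma 2.2(1) gives $[\chi_2\phi\phi]_g=0$ for $g\leqslant n_1$. Applying Lemma 2.2(2) to the third field yields $\mathcal D_2Q=0$. Thus $\delta_1=h_{1,2l-1}$ with $2\leqslant l\leqslant p$ and $p\mid l(l-1)$. This forces $l=p$ and $\delta_1=\Lambda$. The degree of $Q$ is then at least $2(\Lambda-n_1)>4h$, a contradiction.

(4) This is proved in Appendix A. ∎

**Lemma 3.3.** *Suppose that the model is not exceptional and that $\gamma\geqslant\gamma_-$. If $\chi_1$ vanishes on a module of order $\gamma$, then so does $\chi_2$.*

*Proof.* Suppose not, and let $\delta$ be the largest order, not exceeding $\Lambda$, that the module has. It is even by Lemma 2.1. Proposition 3.2 and $\delta\geqslant\gamma_-$ give

$$
p'+3<3\delta-4h\leqslant3p-3 .
$$

In particular $\delta<\Lambda$, so $\delta=h_{2k-1,1}$ with $2\leqslant k<p'$ by Lemma 2.1, and $\omega_k$ is an integer. We compare these bounds with (1.4).

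- If $\omega_k<p'-2$, then $3\delta-4h<p'$.
- If $\omega_k=p'-2$, then $3k>p'-2$, so $3\delta-4h\leqslant p'$.
- If $\omega_k=p'+1$, the upper bound requires $3k\geqslant2p'+2$. But then $3k(k-1)>p'(p'+1)$.
- If $\omega_k>p'+1$, then $3\delta-4h\geqslant4p-p'+2>3p$.

Hence $\omega_k$ is $p'-1$ or $p'$, and the model is exceptional. ∎

### 3.3. Complete Reducibility

*Proof of Theorem 3.1.* A module of a given order has all lower orders, so we may assume $\gamma\leqslant\Lambda$. For $p'=3$ we have $\gamma_-=\gamma_+$. For $p'=4$ these differ only when $3\gamma_-=4h+8=4h+3n_1-1$. Proposition 3.2 and Lemma 3.3 therefore show that $\chi_1$ and $\chi_2$ vanish under each hypothesis of the theorem.

By (A), $\phi$ then generates a quotient of $\mathsf L_{p'-1,1}$ in $\mathsf E$. By (C), every coefficient in the operator product expansion of $\nu(x)$ with $\phi(w)$ is zero, including the regular ones. Hence $\nu(x)\phi(w)=0$, so $\nu(x)\mathcal S=\nu(x)\Phi(w,w)=0$ and $\nu$ vanishes.

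Lemma 2.1 now applies for all $\delta$. A first non-zero $R_\delta$ would give a positive common root in the first row of the table. There is none, so the whole expansion (1.2) holds. ∎

**Corollary 3.4.** *Let $\gamma\geqslant\gamma_*$. Every module of order $\gamma$ is a direct sum of irreducible $\mathfrak A_{p',p}$-modules. The Verma module generated by a highest weight state of dimension $h_{r,s}$ in the Kac table is $\mathsf L_{r,s}\oplus\mathsf L_{p'-r,s}$. It is irreducible unless these summands are isomorphic, in which case it splits in two as described in [1, Sec. 3.2].*

*Proof.* By (C), the module is a direct sum of copies of the $\mathsf L_{r,s}$. It is therefore generated by Virasoro highest weight vectors $v$ of definite dimension, charge and $\mathcal S$-eigenvalue. Write $\langle v\rangle\cong\mathsf L_{r,s}$ for the Virasoro submodule generated by such a vector.

As $\Phi(w,w)v\neq0$, the series $\phi(z)v$ is non-zero. By the fusion rule, it takes values in copies of $\mathsf L_{p'-r,s}$, and its leading coefficient $v'$ is a highest weight vector. A primary field between irreducible modules is determined by its leading matrix element, so $\phi$ maps $\langle v\rangle$ into $\langle v'\rangle$. Likewise it maps $\langle v'\rangle$ into some $\langle v''\rangle$. The identity $\Phi(w,w)v=\mathcal Sv$ forces $v''=\kappa v$ with $\kappa\neq0$.

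Thus $v$ generates $\langle v\rangle+\langle v'\rangle$. This is irreducible when the two summands are not isomorphic. Otherwise it is the sum of the submodules generated by $v'\pm\sqrt\kappa\,v$, each of which is irreducible or zero. For the Verma module, (D) shows that the sum $\langle v\rangle+\langle v'\rangle$ is direct. ∎

## 4. Bases Below the Threshold

Let $\mathcal V^{(\gamma)}$ be the vacuum Verma module of order $\gamma$. This is the universal module generated by a vector $|0\rangle$ that is fixed by $\mathcal S$, is annihilated by $\mathfrak w=\operatorname{span}\{L_k:k\geqslant-1\}$, and has $\phi(z)|0\rangle$ regular at $z=0$. We write $\phi(z)=\sum\phi_mz^{-m-h}$.

**Theorem 4.1.** *Let $\gamma$ be even with $0<\gamma<\gamma_-$. Then $\mathcal V^{(\gamma)}$ has a basis consisting of the states*

$$
L_{-k_1}\cdots L_{-k_\ell}\,\phi_{-m_1}\cdots\phi_{-m_N}|0\rangle\qquad(\ell,N\geqslant0)
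$$

*with $k_1\geqslant\dots\geqslant k_\ell\geqslant2$, $\ m_N\in h+\mathbb Z_{\geqslant0}$ and $m_i-m_{i+1}\in\gamma-2h+\mathbb Z_{\geqslant0}$. In particular, $\mathsf V\oplus\mathsf M$ embeds in $\mathcal V^{(\gamma)}$, so none of $\nu,\chi_1,\chi_2$ vanishes and $\gamma_*\geqslant\gamma_-$.*

The relations prescribe the Taylor expansion of a symmetric function along its diagonals, and we must show that these prescriptions are compatible. For three variables this is a dimension count. For more variables, it is enough to check compatibility in codimension two, where nothing new occurs. We describe states by symmetric polynomials, following [5, 13].

### 4.1. Three Variables

The hypothesis on $\gamma$ reads $3\gamma-4\leqslant4h+n_1$. It implies $\gamma\leqslant\Lambda$ and $\gamma\leqslant4h+1$. Since $A^{(j)}(z_{23})|\phi\rangle$ has a pole of order at most $j$, each component $\Psi_g$ of (2.3) is a polynomial modulo $z_{12}^\gamma$. By (D), it is symmetric in $z_1,z_2$ to that order.

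**Lemma 4.2.** *$\Psi$ is congruent modulo $z_{12}^\gamma$ to a fully symmetric $\mathsf M$-valued series.*

*Proof.* At grades $g<n_1$, $\mathsf M$ agrees with $\mathsf L_{p'-1,1}$, so the claim follows from (D). For $g\geqslant n_1$ we use induction and the identity $\sum_i\partial_i\Psi_g=L_{-1}\Psi_{g-1}$. After subtracting a symmetric antiderivative, we may assume that $\Psi_g$ is translation invariant. It is then a combination of

$$
z_{12}^{2i}\,\xi^{d-2i}\quad(0\leqslant2i<\gamma),\qquad \xi=z_1+z_2-2z_3,\quad d=4h+g\geqslant3\gamma-4 .
$$

Put $\sigma_2=\frac12\sum_{i<j}z_{ij}^2$, and let $\sigma_3$ be the product of the three images of $\xi$ under permutations. For each $i$ we have $d-6i\geqslant2$, so $d-6i=2a+3b$ for some $a,b\geqslant0$. The symmetric polynomial

$$
\Delta^{2i}\sigma_2^a\sigma_3^b=4^{-2i-a-b}\,z_{12}^{2i}\,\xi^{d-2i}+O(z_{12}^{2i+2}) \tag{4.1}
$$

lets us match the coefficients one at a time. ∎

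### 4.2. The General Case

**Lemma 4.3.** *Let $P=\mathbb C[z_1,\dots,z_N]$ and $b_{ij}\in P/(z_{ij}^\gamma)$ for $i<j$. Suppose that for each codimension-two intersection $Z$ of diagonals, some element of the completed local ring along $Z$ is congruent to $b_{ij}$ for all diagonals containing $Z$. Then some polynomial is congruent to every $b_{ij}$.*

*Proof.* Let $C$ be the cokernel of the injection $P/(\Delta^\gamma)\to\prod_{i<j}P/(z_{ij}^\gamma)$. Both modules have projective dimension one, so that of $C$ is at most two. By the Auslander–Buchsbaum formula, the associated primes of $C$ have height at most two. But $C$ is supported on the union of the $Z$. It therefore embeds in the product of its localisations along the $Z$. These have finite length, so they equal their completions. ∎

*Proof of Theorem 4.1.* We first construct the universal module in which only the symmetry of $\Phi$ is imposed.

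Let $P_N$ be the symmetric polynomials in $N$ variables, $X_N$ the graded dual, and $F_N\in X_N[[z_1,\dots,z_N]]$ the tautological symmetric series. It represents $\Delta^{2h}\phi(z_1)\cdots\phi(z_N)|0\rangle$. Accordingly, $\mathfrak w$ acts on $X_N$ by $L_kF_N=D_kF_N$, where

$$
D_k=\sum_i\bigl(z_i^{k+1}\partial_i+(k+1)hz_i^k\bigr)-2h\sum_{i<j}\frac{z_i^{k+1}-z_j^{k+1}}{z_{ij}},
$$

and we define

$$
\phi(z)F_N(z_1,\dots,z_N)=\prod_i(z-z_i)^{-2h}F_{N+1}(z,z_1,\dots,z_N).
$$

Let $\mathcal F_N=\operatorname{Ind}X_N$ be the Virasoro module of central charge $c$ induced from $\mathfrak w$. The map $\phi(z)$ is $\mathfrak w$-covariant, so it extends to a primary field on $\mathcal F=\bigoplus_N\mathcal F_N$. The symmetry of $\Phi$ holds on each $X_N$, hence on $\mathcal F$ by covariance. Give $\mathcal F_N$ the charge $2hN$ and the $\mathcal S$-eigenvalue $(-1)^{4hN}$.

*The relations.* Let $\mathcal R\subseteq\mathcal F$ be spanned by the images of the modes of the $R_j$ with $j<\gamma$. By (2.2), it is the Virasoro submodule generated by the images of the $X_N$ under these modes. It is also stable under $\phi$. Indeed, $R_j$ and $\phi$ are mutually local, so $(x-w)^K\phi(x)R_j(w)v$ is zero modulo $\mathcal R$ for large $K$. The factor $(x-w)^K$ can be cancelled, since the powers of $w$ are bounded below. Thus $\mathcal V^{(\gamma)}=\mathcal F/\mathcal R$.

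Explicitly, $\mathcal R$ is generated by the relations $F_N\equiv\Psi^{(N)}\pmod{z_{12}^\gamma}$ for $N\geqslant2$, where

$$
\Psi^{(N)}=\prod_{i\geqslant3}(z_{1i}z_{2i})^{2h}\;\mathcal S\sum_{j<\gamma}z_{12}^j\,A^{(j)}(z_2)\,F_{N-2}(z_3,\dots,z_N).
$$

As in Section 4.1, $\gamma\leqslant4h+1$ ensures that there are no poles at $z_{2i}=0$. Modulo $z_{12}^\gamma$, this series is symmetric in $z_1,z_2$ and in $z_3,\dots,z_N$, and it satisfies $L_k\Psi^{(N)}\equiv D_k\Psi^{(N)}$ for $k\geqslant-1$.

Let $U_N$ be the quotient of $\mathcal F_N\oplus\mathcal F_{N-2}\oplus\cdots$ by the Virasoro submodule generated by the relations for $F_N,F_{N-2},\dots$. Then $U_0=\mathsf V$, $U_1=\mathsf M$, and $\mathcal V^{(\gamma)}=\varinjlim U_{2N}\oplus\varinjlim U_{2N+1}$.

*Compatibility.* We claim that $\Psi^{(N)}$, taken with values in $U_{N-2}$, is congruent modulo $z_{12}^\gamma$ to a symmetric series. Permuting the variables gives an expansion $\Psi_{ij}$ along each diagonal. We apply Lemma 4.3 to the homogeneous components of these and then symmetrise. There are two kinds of intersection to check.

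Along $z_1=z_2$, $z_3=z_4$, we need $\Psi_{12}\equiv\Psi_{34}$ modulo $(z_{12}^\gamma,z_{34}^\gamma)$. The relation for $F_{N-2}$ holds in $U_{N-2}$. Using it, both sides become the same prefactor times

$$
\sum_{j,j'<\gamma}z_{12}^jz_{34}^{j'}A^{(j)}(z_2)A^{(j')}(z_4)F_{N-4},
$$

up to the order of the two Virasoro fields. By locality, the two orders give the same rational function.

Along $z_1=z_2=z_3$, put $z_a=w+y_a$ for $a\leqslant3$. Write $F_{N-2}=\prod_{i>3}z_{3i}^{2h}\,\phi(z_3)F_{N-3}$, and expand the product of $A^{(j)}(z_2)$ with $\phi(z_3)$. This gives

$$
\Psi_{12}\equiv\prod_{a\leqslant3<i}(w+y_a-z_i)^{2h}\;\mathcal S\,\bigl(\Psi(y_1,y_2,y_3)\bigr)(w)\,F_{N-3}(z_4,\dots,z_N),
$$

where each coefficient of (2.3) acts as a descendant field of $\phi$ at $w$. The expansions $\Psi_{13}$ and $\Psi_{23}$ have the same form with the $y_a$ permuted. Replacing $\Psi$ by the symmetric series of Lemma 4.2 gives a single series in the $y_a$ that is congruent to all three. Its coefficients are rational in $w,z_4,\dots,z_N$, so on setting $y_3=0$ it lies in the completed local ring. This proves the claim.

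*The basis.* Let $J_N\subseteq X_N$ be spanned by the coefficients of $F_N$ modulo $z_{12}^\gamma$. It is a $\mathfrak w$-submodule whose annihilator is $\Delta^\gamma P_N$. Any linear relation among these coefficients holds for every symmetric series. By the claim, $F_N\mapsto\Psi^{(N)}$ therefore defines a $\mathfrak w$-homomorphism $J_N\to U_{N-2}$.

Now $U_N$ is the pushout of $\mathcal F_N\leftarrow\operatorname{Ind}J_N\to U_{N-2}$. The left arrow is injective because induction is exact. We obtain an exact sequence

$$
0\longrightarrow U_{N-2}\longrightarrow U_N\longrightarrow\operatorname{Ind}\,(\Delta^\gamma P_N)^*\longrightarrow0 .
$$

The strings of $\phi$-modes in the theorem have $m_i=h+\lambda_i+(\gamma-2h)(N-i)$ for a partition $\lambda$. Let $\mathsf m_\mu$ be a monomial symmetric polynomial. The pairing of the string with $\Delta^\gamma\mathsf m_\mu$ is the coefficient of $z^\lambda$ in $\prod_{i<j}(1-z_j/z_i)^{\gamma-2h}\mathsf m_\mu$. This matrix is unitriangular for the dominance order. The strings thus form a basis of $(\Delta^\gamma P_N)^*$, and the PBW theorem for the Virasoro algebra completes the proof. ∎

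Theorems 3.1 and 4.1 establish (1.1) and the exact values announced in Section 1.2. In particular,

$$
\gamma_*=2\left\lceil\frac{p-1}6\right\rceil+2\ \ \text{for }\mathcal M(3,p),\qquad
\gamma_*=2\left\lceil\frac{p-1}3\right\rceil+2\ \ \text{for }\mathcal M(4,p). \tag{4.2}
$$

## 5. An Application to the Singular Terms

It was observed in [1, Sec. 4.2] that the singular terms for $\mathcal M(3,8)$ and $\mathcal M(4,5)$ give only the super-Virasoro algebra, whose Verma modules are reducible. That example was described there as typical. In fact, this behaviour occurs only seven times.

**Corollary 5.1.** *The singular terms of $\phi(z)\phi(w)$ are sufficient if and only if $(p',p)$ is not one of*

$$
(3,4),\quad(3,5),\quad(3,8),\quad(3,10),\quad(3,14),\quad(4,5),\quad(5,6).
$$

*Proof.* The singular terms are those with $j<2h$, so they correspond to the even order $\gamma_s=2\lceil h\rceil$. For $p'\leqslant4$, comparison with (4.2) gives the first six models listed.

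For $p'\geqslant10$ we have $2h\geqslant4(p-2)>3n_2$. Hence $3\gamma_s>4h+3n_2$, which is sufficient even for exceptional models.

For $5\leqslant p'\leqslant9$, the inequality $2h>3n_1$ gives $\gamma_s\geqslant\gamma_+$. It fails for eight models, which we treat in turn.

- For $(5,9)$, $(7,9)$ and $(8,9)$, we have $\gamma_s=\gamma_+=12$, $18$ and $22$.
- For $(5,7)$ and $(6,7)$, we have $\gamma_s=\gamma_-=8$ and $10$, and the prime case of Theorem 3.1 applies.
- For $(5,8)$ and $(7,8)$, we have $3\gamma_s=30$ and $48$, while $4h+n_1+n_2=29$ and $43$. Proposition 3.2(3) and Lemma 3.3 remove $\chi_1$ and $\chi_2$, and sufficiency follows as in Section 3.3.
- For $(5,6)$, we have $\gamma_s=6<8=\gamma_-$, so the singular terms are not sufficient. ∎

When $2h$ is an integer and the model is not in this list, the vertex (super)algebra presented by the ordinary operator product expansions of $T$ and $\phi$ is therefore already simple.

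Two questions remain open. We do not know whether $\gamma_*=\gamma_-$ for every model. Nor do we know whether the exceptional models really behave differently, or merely escape the proof of Lemma 3.3.

## Appendix A. A Computation Modulo $p$

We prove Proposition 3.2(4). Put $n=p'-2$ and $t=p/p'$. Write $\gamma=\gamma_-=2m+2$ with $6m=n(p-1)+2\epsilon$. Since $n\not\equiv2\pmod3$, we have $\epsilon=1$ if $n\equiv1$ and $p\equiv2\pmod3$, and $\epsilon=0$ otherwise.

Suppose that $\chi_1$ does not vanish. Then $\mathsf M\to\mathsf E$ is injective at grades $g\leqslant n+1$. As $[\phi\phi\phi]$ is symmetric, each $\Psi_g$ with $g\leqslant n+1$ is congruent modulo $z_{12}^\gamma$ to a symmetric polynomial. We show that this is false.

**Free fields.** Let $\langle\,\cdot\,\rangle$ be the normalised average over $s\in[0,1]^n$ with weight $\prod_i(s_i(1-s_i))^{-nt}\prod_{i<j}|s_i-s_j|^{2t}$, continued analytically in $t$. On Jack polynomials $\mathsf P_\lambda$ of parameter $1/t$, Kadell's formula [20] gives

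$$
\langle\mathsf P_\lambda\rangle=\mathsf P_\lambda(1^n)\prod_{i=1}^n\frac{(1-it)_{\lambda_i}}{(2-(i+1)t)_{\lambda_i}}, \tag{A.1}
$$

where $(x)_j$ is the rising factorial. This is regular at $t=p/p'$, because $i+1<p'$.

For a free boson with $\varphi(z)\varphi(w)\sim\log(z-w)$, the Dotsenko–Fateev representation [19] of the identity channel of $\phi_{n+1,1}\times\phi_{n+1,1}$ is

$$
\sum_jz_{12}^jA^{(j)}(z_2)=\Bigl\langle{:}\exp\sqrt{2t}\Bigl(\sum_i\varphi(z_2+s_iz_{12})-\tfrac n2\varphi(z_1)-\tfrac n2\varphi(z_2)\Bigr){:}\Bigr\rangle .
$$

This holds for generic $t$. It persists at $t=p/p'$ for $j<\Lambda$, where both sides are regular.

Map $\mathsf M$ to the Fock module of momentum $\beta=(p-2)/\sqrt{2t}$, whose dimension is $h_{1,p-1}=h$. Put $\tau_i=z_{23}+s_iz_{12}$ and $\mu=n+1-1/t$, and let $\alpha_{-k}$ be the creation modes. Modulo $z_{12}^\gamma$, the image of $\Psi$ is

$$
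\Bigl\langle\prod_i\tau_i^{p-2}\exp\Bigl(\sqrt{2t}\sum_{k\geqslant1}\frac{\alpha_{-k}}k\Bigl[\sum_i(z_3+\tau_i)^k+\mu z_3^k-\tfrac n2(z_1^k+z_2^k+z_3^k)\Bigr]\Bigr)\Bigr\rangle|\beta\rangle .
$$

The coefficient of $x^{n+1}$ in $(1+xz_3)^\mu\prod_i(1+x(z_3+\tau_i))$ is a polynomial in the square brackets, of grade at most $n+1$, whose coefficients are symmetric in $z_1,z_2,z_3$. With $\mathsf e_k$ the elementary symmetric polynomials, it follows that

$$
f=t^{n+1}\sum_{k=0}^n\binom{n+\mu-k}{n+1-k}z_3^{n+1-k}\Bigl\langle\mathsf e_k(\tau)\prod_i\tau_i^{p-2}\Bigr\rangle
$$

is congruent modulo $z_{12}^\gamma$ to a symmetric polynomial $G$.

**Reduction modulo $p$.** Note that $t\equiv0\pmod p$. For $\lambda_1<p$, the tableau formula [21, Sec. VI.10] expresses $\mathsf P_\lambda$ with denominators $a+bt$, where $a,b$ are integers and $0<a<p$. Hence $\mathsf P_\lambda$ is congruent to its value $\mathsf m_\lambda$ at $t=0$.

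In (A.1), the $i$-th factor is congruent to $1/(\lambda_i+1)$ if $\lambda_i<p-1$. If $\lambda_i=p-1$, its last denominator is $p-(i+1)t=(n+1-i)t$, and the rest of the factor is congruent to $1$. Moving down in the dominance order cannot increase the number of parts equal to $p-1$. Therefore, if $\lambda$ has exactly $k$ such parts,

$$
t^k\langle s^\lambda\rangle\equiv\frac{(n-k)!}{n!}\prod_{i>k}\frac1{\lambda_i+1},
$$

while $t^k\langle s^\lambda\rangle\equiv0$ if it has fewer. This gives

$$
t^k\Bigl\langle\mathsf e_k(\tau)\prod_i\tau_i^{p-2}\Bigr\rangle\equiv\frac{z_{12}^{k(p-1)}I^{\,n-k}}{k!},\qquad
I=\int_0^1(z_{23}+sz_{12})^{p-2}\,ds=\frac{z_{13}^{p-1}-z_{23}^{p-1}}{(p-1)z_{12}} .
$$

Let $H_d$ be the complete symmetric polynomial of degree $d$ in $z_1,z_2,z_3$. Taking divided differences of $x^p$ shows that $I\equiv-H_{p-2}$ and $z_{12}^{p-1}\equiv H_{p-1}-z_3H_{p-2}$. Also $t^j\binom{n+\mu-k}j\equiv(-1)^j/j!$ for $j<p$. Thus $f$ is $p$-integral, and the binomial theorem gives

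$$
(n+1)!\,I f\equiv H_{p-1}^{\,n+1}-z_{12}^\Lambda\pmod p. \tag{A.2}
$$

**The contradiction.** Restrict to the plane $z_1+z_2+z_3=0$. As $p>3$, the triangular system (4.1) allows us to take $G$ to be $p$-integral and homogeneous. By (A.2), the symmetric polynomial $H_{p-1}^{n+1}-(n+1)!\,IG$ is divisible by $z_{12}^\gamma$ over $\mathbb F_p$. It therefore equals $\Delta^\gamma E$, where $E$ is homogeneous of degree $\Lambda-3\gamma=p-7-2\epsilon$ (and zero if this is negative).

At an $\mathbb F_p$-point with $\Delta\neq0$, we have $I=0$ and $H_{p-1}=1$, so $E=\Delta^{-\gamma}$. The polynomial $\sigma_2^\epsilon\Delta^2E$ has degree $p-1<2(p-1)$, so its sum over all $\mathbb F_p$-points of the plane is zero. Scaling to $z_{12}=1$ and $z_{13}=x$, we obtain

$$
\sum_{x\in\mathbb F_p\setminus\{0,1\}}\bigl(1-x(1-x)\bigr)^\epsilon\bigl(x(1-x)\bigr)^{-2m}=0. \tag{A.3}
$$

If $3\mid n$, then $\epsilon=0$ and $p-1$ divides $2m$. The sum is then $p-2\neq0$.

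If $n\equiv1\pmod3$, then $-2m\equiv B\pmod{p-1}$, where $B=\frac23(p-1-\epsilon)$. For $\frac12(p-1)\leqslant b<p-1$ we have

$$
\Sigma_b=\sum_{x\in\mathbb F_p}\bigl(x(1-x)\bigr)^b=-(-1)^b\binom b{p-1-b}\neq0 .
$$

When $\epsilon=0$, the sum in (A.3) is $\Sigma_B\neq0$. When $\epsilon=1$, we have $B\equiv-\frac43\pmod p$, and so

$$
\frac{\Sigma_{B+1}}{\Sigma_B}=\frac{B+1}{2(2B+3)}=-\frac12 .
$$

The sum is then $\frac32\Sigma_B\neq0$. In every case (A.3) is contradicted, so $\chi_1$ vanishes. ∎

## References

1. P Mathieu and D Ridout. The Extended Algebra of the Minimal Models. arXiv:hep-th/0701250.
2. W Wang. Rationality of Virasoro Vertex Operator Algebras. *Int. Math. Res. Not.*, 1993:197–211.
3. C Dong, H Li and G Mason. Regularity of Rational Vertex Operator Algebras. *Adv. Math.*, 132:148–166, 1997.
4. D Ridout and S Wood. From Jack Polynomials to Minimal Model Spectra. arXiv:1409.4847.
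5. B Feigin, M Jimbo and T Miwa. Vertex Operator Algebra Arising from the Minimal Series $M(3,p)$ and Monomial Basis. arXiv:math/0012193.
6. P Jacob and P Mathieu. A Quasi-Particle Description of the $M(3,p)$ Models. arXiv:hep-th/0506074.
7. T Jackson, N Read and S Simon. Entanglement Subspaces, Trial Wavefunctions, and Special Hamiltonians in the Fractional Quantum Hall Effect. arXiv:1303.4716.
8. A Zamolodchikov. Infinite Additional Symmetries in Two-Dimensional Conformal Quantum Field Theory. *Theor. Math. Phys.*, 65:1205–1213, 1985.
9. K Hornfeck. W-Algebras with Set of Primary Fields of Dimensions (3,4,5) and (3,4,5,6). arXiv:hep-th/9212104.
10. Y-M Lu, X-G Wen, Z Wang and Z Wang. Non-Abelian Quantum Hall States and their Quasiparticles: From the Pattern of Zeros to Vertex Algebra. arXiv:0910.3988.
11. A Timmel and X-G Wen. Fibonacci Non-Abelian Quantum Hall States with Pair Structure. arXiv:2611.18521.
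12. A De Sole and V Kac. Freely Generated Vertex Algebras and Non-Linear Lie Conformal Algebras. arXiv:math-ph/0312042.
13. B Feigin and A Stoyanovsky. Quasi-Particles Models for the Representations of Lie Algebras and Geometry of Flag Manifold. arXiv:hep-th/9308079.
14. M Roitman. Combinatorics of Free Vertex Algebras. *J. Algebra*, 255:297–323, 2002.
15. Arbitrarily Large Primary Gaps in Generic Bosonic Chiral Algebras. arXiv:2612.50906.
16. B Feigin and D Fuchs. Representations of the Virasoro Algebra. In *Representation of Lie Groups and Related Topics*, Gordon and Breach, 1990.
17. Y-Z Huang. Virasoro Vertex Operator Algebras, the (Nonmeromorphic) Operator Product Expansion and the Tensor Product Theory. arXiv:q-alg/9505020.
18. H Li. Local Systems of Vertex Operators, Vertex Superalgebras and Modules. *J. Pure Appl. Algebra*, 109:143–195, 1996.
19. V Dotsenko and V Fateev. Conformal Algebra and Multipoint Correlation Functions in 2D Statistical Models. *Nucl. Phys.*, B240:312–348, 1984.
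20. K Kadell. The Selberg–Jack Symmetric Functions. *Adv. Math.*, 130:33–102, 1997.
21. I Macdonald. *Symmetric Functions and Hall Polynomials*, 2nd edition. Oxford University Press, 1995.
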